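\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\begin{center}
{\large\bf Digitwise Dwork congruences and a conjecture\\ of Varchenko and Zudilin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
In 2021, Varchenko and Zudilin proved Dwork-type congruences for the polynomials
$\sum_k\binom{(p^s-1)/2}{k}^2x^k$. They conjectured that these congruences break up into much shorter ones,
obtained by exchanging the base $p$ digits of two summation indices. We prove this conjecture by way of a $q$-analogue,
and the proof applies to every family of polynomials with the $q$-Lucas property. We also give two supercongruences of the same kind.
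Permuting the digits of $r$ indices leads to the modulus $p^{(s+1)r(r-1)/2}$, which is best possible.
For the coefficients of Dwork's hypergeometric series, reflecting the digits as well as exchanging them raises the modulus from $p^{s+1}$ to $p^{2(s+1)}$.

\section{Introduction}
In 1969, Dwork \cite{Dwork} showed that, for an odd prime $p$, the truncated hypergeometric series
$D_s(x)=\sum_{k=0}^{p^s-1}\binom{-1/2}{k}^2x^k$ satisfy
\begin{equation}
D_{s+2}(x)D_{s}(x^p)\equiv D_{s+1}(x)D_{s+1}(x^p)\pmod{p^{s+1}}\quad\text{for $s\geqslant 0$}. \label{eq:dwork}
\end{equation}
These congruences lie behind his formula for the unit root of an elliptic curve in the Legendre family.
Analogues for constant terms of powers of Laurent polynomials were obtained by Samol and van Straten \cite{SvS},
Mellit and Vlasenko \cite{MV}, and Beukers and Vlasenko \cite{BV}.

In 2021, in their study of the Knizhnik--Zamolodchikov equations modulo prime powers, Varchenko and Zudilin \cite{VZ} considered the polynomials
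$$
P_s(x)=\sum_{k=0}^{M_s}\binom{M_s}{k}^2x^k,\quad\text{where $M_s=\frac{p^s-1}{2}$},
$$
and established the following counterpart of \eqref{eq:dwork}:
\begin{equation}
P_{s+2}(x)P_{s}(x^p)\equiv P_{s+1}(x)P_{s+1}(x^p)\pmod{p^{s+1}}. \label{eq:vz}
\end{equation}
They gave a version for Hasse--Witt matrices in \cite{VZ2}.

Comparing coefficients in \eqref{eq:vz} produces congruences between long sums.
Varchenko and Zudilin found experimentally that certain short pieces of these sums are already congruent.
To describe the pieces, fix a base $n\geqslant 2$ and let $k=(k_1,\ldots,k_r)$ be a tuple of integers with $0\leqslant k_i<n^s$.
Form the $r\times s$ array whose $i$-th row lists the base $n$ digits of $k_i$, starting from the lowest one.
We write $\cO_s(k)$ for the set of all tuples $h=(h_1,\ldots,h_r)$ whose arrays arise from this one by permuting the entries within each column.
For instance, in base $10$,
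$$
\cO_2(12,34)=\{(12,34),\ (14,32),\ (32,14),\ (34,12)\}.
$$
The conjecture in the last section of \cite{VZ} asserts that, for an odd prime base $p$,
for $0\leqslant a,b<p$ and $0\leqslant k_1,k_2<p^s$,
\begin{align}
&\sum_{h\in\cO_s(k_1,k_2)}\binom{M_{s+2}}{a+ph_1+p^{s+1}b}^2\binom{M_s}{h_2}^2 \notag\\[5pt]
&\qquad\equiv\sum_{h\in\cO_s(k_1,k_2)}\binom{M_{s+1}}{a+ph_1}^2\binom{M_{s+1}}{h_2+p^sb}^2\pmod{p^{s+1}}. \label{eq:conj}
\end{align}
(In \cite{VZ} the sums run over all $2^s$ exchanges of digits, which only multiplies both sides by a power of $2$.)
Since $h_1+h_2=k_1+k_2$ throughout, one recovers \eqref{eq:vz} on multiplying \eqref{eq:conj} by $x^{a+p(k_1+k_2)+p^{s+1}b}$
and summing over $a$, $b$ and the distinct sets $\cO_s(k_1,k_2)$.
The individual terms need not be congruent. For $p=3$, $s=1$, $a=1$, $b=0$ and $k=(1,0)$, the two differences of corresponding terms are
$511224$ and $-87$, and only their sum is a multiple of $9$.
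The case $s=1$ of \eqref{eq:conj} was checked in \cite{VZ}, and we know of no earlier proof for $s\geqslant 2$.

Congruences modulo growing powers of $p$ can sometimes be lifted to congruences between polynomials in $q$.
Guo \cite{Guo} proved Dwork-type supercongruences for truncated Ramanujan-type series by working modulo products of the
cyclotomic polynomials $\Phi_n(q),\Phi_{n^2}(q),\ldots$, and Guo and Zudilin \cite{GZ2} treated many further series in this way.
Those proofs depend on summation formulas for the series in question. We shall use the same moduli, but no summation formula will be needed.
Throughout the paper $\N=\{0,1,2,\ldots\}$, and $(x;q)_k=(1-x)(1-xq)\cdots(1-xq^{k-1})$. For $L,k\in\N$, the {\em $q$-binomial coefficient}
$$
\qbin{L}{k}_q=\frac{(q^{L-k+1};q)_k}{(q;q)_k}
$$
is a polynomial with integer coefficients, which vanishes when $k>L$. For an odd base $n$ we put $M_j=(n^j-1)/2$.

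Our first result is a $q$-analogue of \eqref{eq:conj}.

\begin{thm}\label{thm:1}
Let $n\geqslant 3$ be odd, let $s\geqslant 0$, and let $0\leqslant a,b<n$ and $0\leqslant k_1,k_2<n^s$.
The following congruence holds modulo $\prod_{j=1}^{s+1}\Phi_{n^j}(q)$:
\begin{align}
&\sum_{h\in\cO_s(k_1,k_2)}\qbin{M_{s+2}}{a+nh_1+n^{s+1}b}_q^2\qbin{M_s}{h_2}_{q^n}^2 \notag\\[5pt]
&\qquad\equiv\sum_{h\in\cO_s(k_1,k_2)}\qbin{M_{s+1}}{a+nh_1}_q^2\qbin{M_{s+1}}{h_2+n^sb}_{q^n}^2. \label{eq:thm1}
\end{align}
\end{thm}

The modulus is monic, so the quotient of the difference of the two sides by the modulus has integer coefficients.
As $\Phi_{p^j}(1)=p$ for $j\geqslant1$, taking $n=p$ and $q=1$ proves the conjecture \eqref{eq:conj} for all odd primes $p$ and all $s$.

Each difference of terms in \eqref{eq:conj} is a $2\times2$ determinant. For larger determinants the modulus grows quadratically in the exponent.

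\begin{thm}\label{thm:2}
Let $n,r\geqslant 2$, $e,l\geqslant 1$ and $s\geqslant 0$. Let $L_1,\ldots,L_e\in\N$, and put $F(x)=\prod_{t=1}^e\qbin{L_t}{x}_q$.
Suppose that $0\leqslant a_i<n^l$, $0\leqslant k_i<n^s$ and $b_i\in\N$ for $1\leqslant i\leqslant r$.
The following congruence holds modulo $\prod_{j=l}^{l+s}\Phi_{n^j}(q)^{r(r-1)/2}$:
\begin{equation}
\sum_{h\in\cO_s(k_1,\ldots,k_r)}\ \det_{1\leqslant i,j\leqslant r}\bigl(F(a_i+n^lh_i+n^{l+s}b_j)\bigr)\equiv 0. \label{eq:thm2}
\end{equation}
\end{thm}

Let $n=p$ be any prime, put $q=1$, and let each $L_t$ tend $p$-adically to some $\alpha_t\in\Z_p$.
We find that the hypergeometric coefficients $A(x)=\prod_{t=1}^e\binom{\alpha_t}{x}$ satisfy
\begin{equation}
\sum_{h\in\cO_s(k_1,\ldots,k_r)}\ \det_{1\leqslant i,j\leqslant r}\bigl(A(a_i+p^lh_i+p^{l+s}b_j)\bigr)\equiv 0
\pmod{p^{(s+1)r(r-1)/2}}. \label{eq:det-p}
\end{equation}
No relation between $r$ and $p$ is required, and Theorem \ref{thm:sharp} below shows that the exponent cannot be increased in general.

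For $r=2$, the exponent can be doubled by using a second symmetry of the digits.
Let $n=2m+1$, and suppose that no digit of $k_1$ or $k_2$ exceeds $m$. We write $\cO_s^*(k_1,k_2)$ for the set of pairs obtained from
members of $\cO_s(k_1,k_2)$ by applying the reflection $\delta\mapsto m-\delta$ to any subset of the $2s$ digits. We also put
$$
G(L,x;q)=q^{-x(L-x)}\qbin{L}{x}_q^2.
$$

\begin{thm}\label{thm:3}
Let $n=2m+1\geqslant 3$, let $t\geqslant s\geqslant 0$, and let $0\leqslant a\leqslant m$.
Suppose that $0\leqslant k_1,k_2<n^s$ and that no digit of $k_1$ or $k_2$ exceeds $m$. For $b_1,b_2\in\N$, define
\begin{align*}
\Sigma(b_1,b_2)=\sum_{a'\in\{a,m-a\}}\ \sum_{h\in\cO^*_s(k_1,k_2)}
&G(M_{t+1},a'+nh_1+n^{s+1}b_1;q)\\
&\times G(M_t,h_2+n^sb_2;q^n).
\end{align*}
Then $\Sigma(b_1,b_2)\equiv\Sigma(b_2,b_1)$ modulo $\prod_{j=1}^{s+1}\Phi_{n^j}(q)^2$.
\end{thm}

Taking $n=p$ and $q=1$, and letting $t\to\infty$, we see that the residue modulo $p^{2(s+1)}$ of
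$$
\sum_{a'\in\{a,m-a\}}\ \sum_{h\in\cO^*_s(k_1,k_2)}\binom{-1/2}{a'+ph_1+p^{s+1}b_1}^2\binom{-1/2}{h_2+p^sb_2}^2
$$
is symmetric in $b_1$ and $b_2$.

Sections 2, 3 and 4 contain the proofs of the three theorems. In each case we deal with one cyclotomic polynomial at a time,
cutting the array of digits at the column which corresponds to it. To obtain higher powers of a cyclotomic polynomial we
replace certain powers of $q$ by free parameters, a device which belongs to the creative microscoping method of Guo and Zudilin \cite{GZ}.
Section 5 gives a further consequence and an open question.

\section{Proof of Theorem \ref{thm:1}}
It is convenient to allow the entries of our tuples to be vectors in $\N^d$. The digits of such a vector, taken coordinatewise,
lie in $\{0,\ldots,n-1\}^d$, and $\cO_s(k)$ is defined as before.

Call a set $\cH$ of $r$-tuples with $s$ digits {\em columnwise symmetric} if there are sets $C_0,\ldots,C_{s-1}$ of columns of digits,
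each stable under permutations of the $r$ entries, such that $\cH$ consists of all tuples whose $j$-th column lies in $C_j$ for every $j$.
The sets $\cO_s(k)$ and $\cO_s^*(k)$ are of this kind.
For $0\leqslant c\leqslant s$, let $\cH_c^-$ and $\cH_c^+$ be the sets of tuples determined in the same way by $C_0,\ldots,C_{c-1}$ and by
$C_c,\ldots,C_{s-1}$, respectively. (An empty list of columns determines the zero tuple alone.)
The map $(u,v)\mapsto u+n^cv$ is then a bijection from $\cH_c^-\times\cH_c^+$ onto $\cH$.

The next lemma rests on an exchange of the upper parts of digit strings. Exchanges of this type also occur in \cite{SvS,MV}.

\begin{lem}\label{lem:cut}
Let $\cH$ be columnwise symmetric, let $g_1,\ldots,g_r$ be functions from $\N^d$ to a commutative ring, and let $b_1,\ldots,b_r\in\N^d$.
For every $c$ with $0\leqslant c\leqslant s$,
\begin{equation}
\sum_{h\in\cH}\det_{1\leqslant i,j\leqslant r}\bigl(g_i(h_i+n^sb_j)\bigr)
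=\sum_{u\in\cH_c^-}\ \sum_{v\in\cH_c^+}\det_{1\leqslant i,j\leqslant r}\bigl(g_i(u_i+n^cw_j)\bigr), \label{eq:cut}
\end{equation}
where $w_j=v_j+n^{s-c}b_j$.
\end{lem}
\begin{proof}
The left-hand side of \eqref{eq:cut} equals
$$
\sum_{u\in\cH_c^-}\ \sum_{\tau\in S_r}\operatorname{sgn}(\tau)\sum_{v\in\cH_c^+}\ \prod_{i=1}^r g_i\bigl(u_i+n^c(v_i+n^{s-c}b_{\tau(i)})\bigr).
$$
For fixed $\tau$, the map $v\mapsto(v_{\tau(1)},\ldots,v_{\tau(r)})$ permutes $\cH_c^+$. We may therefore replace $v_i$ by $v_{\tau(i)}$
in the innermost sum. The product becomes $\prod_i g_i(u_i+n^cw_{\tau(i)})$, and summing over $\tau$ gives \eqref{eq:cut}.
\end{proof}

We say that a family of polynomials $f(x;q)\in\Z[q]$, indexed by $x\in\N^d$, has the {\em $q$-Lucas property} if $f(0;q)=1$ and
\begin{equation}
f(u+Nv;\zeta)=f(u;\zeta)f(v;1) \label{eq:lucas}
\end{equation}
whenever $N\geqslant1$, $\zeta$ is a primitive $N$-th root of unity, $u\in\{0,\ldots,N-1\}^d$ and $v\in\N^d$.
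The basic example is given by the $q$-Lucas theorem \cite{Olive,Des}.

\begin{lem}\label{lem:lucas}
Let $\zeta$ be a primitive $N$-th root of unity, let $0\leqslant u,u'<N$, and let $v,v'\in\N$. Then
$$
\qbin{u+Nv}{u'+Nv'}_\zeta=\qbin{u}{u'}_\zeta\binom{v}{v'}.
$$
\end{lem}

Theorem \ref{thm:1} is a special case of the following statement.

\begin{thm}\label{thm:general}
Let $f$ have the $q$-Lucas property, and let $n\geqslant 2$ and $s\geqslant 0$. Let $a\in\{0,\ldots,n-1\}^d$,
$k_1,k_2\in\{0,\ldots,n^s-1\}^d$ and $b_1,b_2\in\N^d$. Then $\prod_{j=1}^{s+1}\Phi_{n^j}(q)$ divides
\begin{equation}
\sum_{h\in\cO_s(k_1,k_2)}\det
\begin{pmatrix}
f(a+nh_1+n^{s+1}b_1;q)& f(a+nh_1+n^{s+1}b_2;q)\\[3pt]
f(h_2+n^sb_1;q^n)& f(h_2+n^sb_2;q^n)
\end{pmatrix}. \label{eq:general}
\end{equation}
\end{thm}
\begin{proof}
The sum \eqref{eq:general} is the left-hand side of \eqref{eq:cut} for
$$
g_1(x)=f(a+nx;q)\quad\text{and}\quad g_2(x)=f(x;q^n).
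$$
Fix $c$ with $0\leqslant c\leqslant s$, and let $\zeta$ be a primitive $n^{c+1}$-th root of unity, so that $\zeta^n$ is a primitive $n^c$-th root of unity.
On the right-hand side of \eqref{eq:cut}, the coordinates of $a+nu_1$ are less than $n^{c+1}$, and those of $u_2$ are less than $n^c$.
At $q=\zeta$, the property \eqref{eq:lucas} therefore gives
\begin{align*}
g_1(u_1+n^cw_j)&=f(a+nu_1;\zeta)\,f(w_j;1),\\[3pt]
g_2(u_2+n^cw_j)&=f(u_2;\zeta^n)\,f(w_j;1).
\end{align*}
Both rows of the matrix are multiples of $(f(w_1;1),f(w_2;1))$, and so every determinant on the right-hand side of \eqref{eq:cut} vanishes at $\zeta$.
Hence $\Phi_{n^{c+1}}(q)$ divides \eqref{eq:general}. The polynomials $\Phi_n(q),\ldots,\Phi_{n^{s+1}}(q)$ are pairwise coprime, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:1}}]
By Lemma \ref{lem:lucas}, the family $f((L,x);q)=\qbin{L}{x}_q^2$ has the $q$-Lucas property with $d=2$.
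Put $m=(n-1)/2$, and apply Theorem \ref{thm:general} with the vectors
$$
(m,a),\quad (M_s,k_1),\quad (M_s,k_2),\quad (m,b),\quad (0,0)
$$
in place of $a$, $k_1$, $k_2$, $b_1$, $b_2$. All $s$ digits of $M_s$ are equal to $m$. The sum thus runs over the pairs
$((M_s,h_1),(M_s,h_2))$ with $h\in\cO_s(k_1,k_2)$. Since
$$
m+nM_s+n^{s+1}m=M_{s+2}\quad\text{and}\quad m+nM_s=M_s+n^sm=M_{s+1},
$$
the sum \eqref{eq:general} is the difference of the two sides of \eqref{eq:thm1}.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}
This time we need the order to which a determinant vanishes at a root of unity. We get it from the classical fact
that an alternating polynomial is divisible by the Vandermonde product. Let $F$ be as in Theorem \ref{thm:2}.

\begin{lem}\label{lem:det}
Let $N\geqslant 2$, let $0\leqslant U_1,\ldots,U_r<N$, and let $V_1,\ldots,V_r\in\N$. Then
$$
\det_{1\leqslant i,j\leqslant r}\bigl(F(U_i+NV_j)\bigr)\equiv 0\pmod{\Phi_N(q)^{r(r-1)/2}}.
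$$
\end{lem}
\begin{proof}
For all $L,U,K\in\N$, the definition of the $q$-binomial coefficients gives
\begin{equation}
\qbin{L}{U+K}_q=\qbin{L}{K}_q\frac{(q^{L-K-U+1};q)_U}{(q^{K+1};q)_U}. \label{eq:shift}
\end{equation}
For $0\leqslant U<N$ and a parameter $y$, define the Laurent polynomial
$$
R_U(y)=\prod_{t=1}^e (q^{L_t-U+1}/y;q)_U\,(yq^{U+1};q)_{N-1-U}\in\Z[q^{\pm1},y^{\pm1}].
$$
By \eqref{eq:shift} we have $(q^{NV+1};q)_{N-1}^e\,F(U+NV)=F(NV)R_U(q^{NV})$. Consequently,
\begin{equation}
\det\bigl(F(U_i+NV_j)\bigr)\prod_{j=1}^r(q^{NV_j+1};q)_{N-1}^e
=\det\bigl(R_{U_i}(q^{NV_j})\bigr)\prod_{j=1}^rF(NV_j). \label{eq:detid}
\end{equation}
For independent parameters $y_1,\ldots,y_r$, the determinant $\det(R_{U_i}(y_j))$ vanishes whenever two of the $y_j$ coincide.
It is therefore divisible by $\prod_{i<j}(y_j-y_i)$ in $\Z[q^{\pm1},y_1^{\pm1},\ldots,y_r^{\pm1}]$.
After the substitution $y_j=q^{NV_j}$, each of these $r(r-1)/2$ factors is a multiple of $\Phi_N(q)$.
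Thus the right-hand side of \eqref{eq:detid} is divisible by $\Phi_N(q)^{r(r-1)/2}$.
The product on the left-hand side is coprime to $\Phi_N(q)$, because it consists of factors $1-q^i$ with $N\nmid i$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:2}}]
Fix $c$ with $0\leqslant c\leqslant s$, and apply Lemma \ref{lem:cut} with $d=1$ and $g_i(x)=F(a_i+n^lx)$.
This writes the left-hand side of \eqref{eq:thm2} as a sum of determinants
$$
\det\bigl(F(U_i+n^{l+c}w_j)\bigr),\quad\text{where $U_i=a_i+n^lu_i<n^{l+c}$}.
$$
By Lemma \ref{lem:det}, each of them is divisible by $\Phi_{n^{l+c}}(q)^{r(r-1)/2}$.
These moduli are pairwise coprime for $c=0,\ldots,s$, so their product divides the sum.
\end{proof}

We now show that \eqref{eq:det-p} is sharp. The determinant below is the case $l=1$, $k=(0,\ldots,0)$ and $\alpha_1=\cdots=\alpha_e=M_{s+2}$ of that congruence.

\begin{thm}\label{thm:sharp}
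Fix $r\geqslant 2$ and $e\geqslant 1$. For every sufficiently large prime $p$ and every $s\geqslant0$, the $p$-adic valuation of
\begin{equation}
\det_{0\leqslant i,j<r}\left(\binom{M_{s+2}}{i+p^{s+1}j}^e\right) \label{eq:sharp}
\end{equation}
is exactly $(s+1)r(r-1)/2$.
\end{thm}
\begin{proof}
Let $p>2r$, and put $M=M_{s+2}$ and $z_j=p^{s+1}j$. The $(i,j)$ entry of the matrix is $\binom{M}{z_j}^e\rho_i(z_j)$, where
$$
\rho_i(z)=\prod_{t=1}^i\left(\frac{M-z-t+1}{z+t}\right)^e\in\Z_p[[z]].
$$
By Lucas' theorem, $\binom{M}{z_j}\equiv\binom{(p-1)/2}{j}\not\equiv0\pmod p$. Moreover,
$$
\det\bigl(\rho_i(z_j)\bigr)=H(z_0,\ldots,z_{r-1})\prod_{i<j}(z_j-z_i),
$$
where $H$ is a power series over $\Z_p$ with constant term $\det([z^j]\rho_i(z))$.
The last product has valuation $(s+1)r(r-1)/2$, so it suffices to prove that this constant term is a unit.
Since $M\equiv-1/2\pmod p$, the constant term is congruent, up to sign, to the rational number
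$$
\Delta=\det_{0\leqslant i,j<r}\left([z^j]\prod_{t=1}^i\Bigl(\frac{z+t-1/2}{z+t}\Bigr)^e\right).
$$
This number depends only on $r$ and $e$, and we are left to check that $\Delta\neq0$.

The product in $\Delta$ equals $B(z+i)/B(z)$, where $B(z)=\Gamma(z+1/2)^e/\Gamma(z+1)^e$.
By Euler's beta integral, $B(z)=\int_0^1x^z\,d\mu(x)$ for $z>-1/2$, where $\mu$ is the $e$-fold multiplicative convolution of the measure
$dx/\sqrt{\pi x(1-x)}$. Multiplying each of the $r$ power series by $B(z)$ multiplies the determinant by $B(0)^r$.
Andr\'eief's identity now gives
\begin{align*}
B(0)^r\Delta\prod_{j=0}^{r-1}j!
&=\det_{0\leqslant i,j<r}\left(\int_0^1x^i(\log x)^j\,d\mu(x)\right)\\[5pt]
&=\frac{1}{r!}\int_{(0,1)^r}\prod_{i<j}(x_j-x_i)(\log x_j-\log x_i)\,d\mu(x_1)\cdots d\mu(x_r).
\end{align*}
The integrand is positive when the $x_i$ are distinct, and $\mu$ is a positive measure without atoms. Hence $\Delta>0$.
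\end{proof}

\section{Proof of Theorem \ref{thm:3}}
In this section, congruences modulo $\Phi_N(q)^2$ are taken in the ring $\mathcal{R}_N$ of rational functions in $\mathbb{Q}(q)$
whose denominators are coprime to $\Phi_N(q)$. We begin with a form of the $q$-Babbage congruence of Clark \cite{Clark} and Andrews \cite{Andrews},
and include a proof for our normalization.

\begin{lem}\label{lem:babbage}
For $N\geqslant1$ and $0\leqslant V\leqslant W$, we have
$$
G(NW,NV;q)\equiv\binom{W}{V}^2\pmod{\Phi_N(q)^2}.
$$
\end{lem}
\begin{proof}
Let $E(y)=y^{1-N}(qy;q)_{N-1}^2$. Separating the factors $1-q^i$ with $N\mid i$ from the others, we obtain
$$
G(NW,NV;q)=G(W,V;q^N)\prod_{i=0}^{V-1}\frac{E(q^{N(W-V+i)})}{E(q^{Ni})}.
$$
When $q$ is a primitive $N$-th root of unity, $E(y)=y^{1-N}(1+y+\cdots+y^{N-1})^2$, which is invariant under $y\mapsto1/y$.
Thus $E(1)\equiv N^2$ and $E'(1)\equiv0$ modulo $\Phi_N(q)$. By Taylor's formula, $E(q^{Ni})\equiv E(1)$ modulo $\Phi_N(q)^2$ for every $i$,
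and so the product is congruent to $1$.
The Laurent polynomial $G(W,V;Q)$ is invariant under $Q\mapsto1/Q$, and hence is congruent to $\binom{W}{V}^2$ modulo $(Q-1)^2$.
Putting $Q=q^N$ finishes the proof.
\end{proof}

The following lemma replaces the $q$-Lucas theorem modulo $\Phi_N(q)^2$.
The reflection in it was used modulo $p^2$ by Beukers and Delaygue \cite{BD}.

\begin{lem}\label{lem:reflect}
Let $N\geqslant1$ and $U,U',W\in\N$ with $U+U'<N$, and put $L=U+U'+NW$. There is an element $\lambda\in\mathcal{R}_N$ such that, for all $V\in\N$,
\begin{equation}
\sum_{x\in\{U,U'\}}G(L,x+NV;q)\equiv\lambda\binom{W}{V}^2\pmod{\Phi_N(q)^2}. \label{eq:reflect}
\end{equation}
\end{lem}
\begin{proof}
Both sides vanish if $V>W$, so let $V\leqslant W$. For parameters $y$ and $z$, put
$$
S(y,z)=q^{-UU'}y^{-U'}z^{-U}\frac{(qyz;q)_{U+U'}^2}{(qy;q)_U^2\,(qz;q)_{U'}^2}.
$$
With $y=q^{NV}$ and $z=q^{N(W-V)}$, the definition of $G$ gives
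\begin{align*}
G(L,U+NV;q)&=G(NW,NV;q)\,S(y,z),\\[3pt]
G(L,U'+NV;q)&=G(NW,NV;q)\,S(z,y).
\end{align*}
The left-hand side of \eqref{eq:reflect} is therefore $G(NW,NV;q)\,T(y,z)$, where $T(y,z)=S(y,z)+S(z,y)$ if $U\neq U'$, and $T=S$ if $U=U'$.
In either case $T$ is symmetric in $y$ and $z$. Since $U,U'<N$, its denominator at $y=z=1$ is a unit of $\mathcal{R}_N$.

For our values of $y$ and $z$ we have $y\equiv z\equiv1$ modulo $\Phi_N(q)$. Taylor's formula and the symmetry of $T$ yield
$$
T(y,z)\equiv T(1,1)+\frac{\partial T}{\partial y}(1,1)\,(y+z-2)\pmod{\Phi_N(q)^2}.
$$
Furthermore,
$$
y+z-2=(yz-1)-(y-1)(z-1)\equiv q^{NW}-1\pmod{\Phi_N(q)^2}.
$$
So $T(y,z)$ is congruent to an element $\lambda$ which does not depend on $V$. An application of Lemma \ref{lem:babbage} gives \eqref{eq:reflect}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:3}}]
The difference $\Sigma(b_1,b_2)-\Sigma(b_2,b_1)$ is the left-hand side of \eqref{eq:cut} for $\cH=\cO_s^*(k_1,k_2)$ and
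$$
g_1(x)=\sum_{a'\in\{a,m-a\}}G(M_{t+1},a'+nx;q),\qquad g_2(x)=G(M_t,x;q^n).
$$
Fix $c$ with $0\leqslant c\leqslant s$, and put $W=M_{t-c}$. Then
$$
M_{t+1}=M_{c+1}+n^{c+1}W\quad\text{and}\quad M_t=M_c+n^cW.
$$
Reflecting all $c$ digits of $u_i$ replaces it by $M_c-u_i$, and $\cH_c^-$ is stable under this operation for $i=1$ and $i=2$ separately.
Thus $\cH_c^-$ is a disjoint union of sets $I_1\times I_2$ with $I_i=\{u_i,M_c-u_i\}$.
By linearity in the rows, the right-hand side of \eqref{eq:cut} is a sum of determinants
\begin{equation}
\det_{1\leqslant i,j\leqslant2}\Bigl(\sum_{u\in I_i}g_i(u+n^cw_j)\Bigr). \label{eq:rows}
\end{equation}

The integers $a'+nu$, with $a'\in\{a,m-a\}$ and $u\in I_1$, are distinct, and they form a set stable under $x\mapsto M_{c+1}-x$.
This set is a disjoint union of sets $\{U,U'\}$ with $U+U'=M_{c+1}$. By Lemma \ref{lem:reflect} with $N=n^{c+1}$,
the first row of \eqref{eq:rows} is congruent modulo $\Phi_{n^{c+1}}(q)^2$ to a multiple of
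$$
\left(\binom{W}{w_1}^2,\ \binom{W}{w_2}^2\right).
$$
The same is true of the second row. To see this, use Lemma \ref{lem:reflect} with $N=n^c$ and with $q^n$ in place of $q$,
and note that the $n$-th power of a primitive $n^{c+1}$-th root of unity is a primitive $n^c$-th root of unity.

It follows that each determinant \eqref{eq:rows} is divisible by $\Phi_{n^{c+1}}(q)^2$.
As $c$ was arbitrary, the Laurent polynomial $\Sigma(b_1,b_2)-\Sigma(b_2,b_1)$ is divisible by $\prod_{j=1}^{s+1}\Phi_{n^j}(q)^2$.
\end{proof}

\section{Concluding remarks}
The modulus in \eqref{eq:conj} is optimal for every odd prime $p$ and every $s$. Indeed, for $a=1$ and $b=k_1=k_2=0$,
the two sides differ by
$$
M_{s+2}^2-M_{s+1}^2=p^{s+1}\cdot\frac{p-1}{2}\,(M_{s+2}+M_{s+1}),
$$
and the last factor is congruent to $-1$ modulo $p$.
For a prime base, the modulus in Theorem \ref{thm:1} equals $(1-q^{n^{s+1}})/(1-q)$. This larger modulus is not admissible for composite bases in general.
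For $n=9$, $s=0$, $a=3$ and $b=0$, the two sides of \eqref{eq:thm1} take the values $169$ and $1$ at a primitive cube root of unity.

Theorem \ref{thm:general} also shows that the $q$-Lucas property alone forces Dwork's congruences.
Let $f$ have this property, and let $f_s(x;q)=\sum_kf(k;q)x^k$, where $k$ runs over $\{0,\ldots,n^s-1\}^d$ and $x=(x_1,\ldots,x_d)$.
Take $b_2=0$ in \eqref{eq:general} and multiply by $x^{a+n(k_1+k_2)+n^{s+1}b_1}$. Summing over all digit vectors $a$ and $b_1$, and over the distinct sets
$\cO_s(k_1,k_2)$, we obtain
$$
f_{s+2}(x;q)f_s(x^n;q^n)\equiv f_{s+1}(x;q)f_{s+1}(x^n;q^n)\quad\Bigl(\bmod\ \prod_{j=1}^{s+1}\Phi_{n^j}(q)\Bigr).
$$
Many families with the $q$-Lucas property, built from quotients of $q$-factorials, are given by Adamczewski, Bell, Delaygue and Jouhet \cite{ABDJ}.

Finally, the two rows in Theorem \ref{thm:general} involve the different bases $q$ and $q^n$, whereas all rows in Theorem \ref{thm:2} involve the same base.
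We do not know the right modulus for $r\times r$ determinants whose rows have the bases $q,q^n,\ldots,q^{n^{r-1}}$ when $r\geqslant3$.
The proof of Lemma \ref{lem:det} does not carry over to this case, since the factor $F(NV_j)$ in \eqref{eq:detid} would then depend on the row.

\end{document}
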